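# A moment-map proof of the classification of hyperkähler metrics on nilpotent orbits of cohomogeneity three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villumsen classified the invariant hyperkähler metrics with Kähler potential on nilpotent orbits of cohomogeneity three. His proof uses a long expansion in iterated Lie brackets, tables of orbits and, for $\mathfrak{so}(7)$, differential equations derived by computer. We give a short proof by hand. The classification reduces to the eigenvalues of a $2\times2$ matrix. For $\mathfrak{so}(7)$ we show directly that every solution is $SO(8)$-invariant.

## 1. The theorem

Let $G$ be a compact connected simple Lie group with Lie algebra $\mathfrak u$, and let $\mathfrak g=\mathfrak u\otimes\mathbb C$ have Killing form $(\cdot,\cdot)$. Let $X\mapsto X^*$ be the antilinear map equal to $-1$ on $\mathfrak u$. Then $\langle X,Y\rangle=(X,Y^*)$ is a Hermitian inner product.

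An adjoint orbit $\mathcal O\subset\mathfrak g$ has a complex structure $I$, vector fields $\xi_a(X)=[a,X]$, and the Kirillov–Kostant–Souriau form
$$\Sigma(\xi_a,\xi_b)=(X,[a,b]).$$
Its *cohomogeneity* is the least codimension of a $G$-orbit in it.

For a hyperkähler structure $(g,I,J,K)$ write $\omega_I=g(I\cdot,\cdot)$, and so on. Call a smooth $G$-invariant function $\rho:\mathcal O\to\mathbb R$ **admissible** if there is a hyperkähler structure with the given $I$ such that
$$\omega_I=i\partial\bar\partial\rho,\qquad \omega_J+i\omega_K=\Sigma .$$
The three forms determine the structure, so it is $G$-invariant. The sign convention for $\Sigma$ is immaterial. We call $\rho$ a *hyperkähler potential* if it is also a Kähler potential for $J$ and $K$. A potential of either kind for an invariant structure can be averaged over $G$, so it suffices to find the admissible functions.

For $c\ge0$ and $s>0$ put
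$$F_c(s)=\sqrt{s^2+c}-\sqrt c\,\log\frac{\sqrt c+\sqrt{s^2+c}}{s},\qquad\text{so that}\quad sF_c'(s)=\sqrt{s^2+c}.$$

**Theorem 1** (Villumsen [V]). *Let $\mathcal O$ be a nilpotent orbit of cohomogeneity three. Up to additive constants, the admissible functions are exactly*
$$\rho_c=\nu\sum_{j=1}^rF_c(s_j),\tag{1}$$
*where $c$ ranges over $[0,\infty)$ if $\mathfrak u$ is $\mathfrak{sp}(3)$, $\mathfrak{su}(6)$, $\mathfrak{so}(12)$, $\mathfrak e_7$ or $\mathfrak{so}(7)$, and $c=0$ otherwise. Different values of $c$ give different metrics. Exactly one of these metrics has a hyperkähler potential, and that potential is $\rho_0=\nu\sum s_j$.*

*The constants $r,\nu$ and the unordered positive numbers $s_j=s_j(X)$ are as follows.*

**(a)** *If $\mathfrak u\ne\mathfrak{so}(7)$, then $r=3$, $2\nu$ is the squared length of the coroot of a long root, and*
$$\nu\sum s_j^2=|X|^2,\qquad 2\nu\sum s_j^4=|[X,X^*]|^2,\qquad 4\nu\sum s_j^6=|[X,[X,X^*]]|^2 .$$

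**(b)** *If $\mathfrak u=\mathfrak{so}(7)$, then $r=2$ and $\nu=10$. In terms of the $7\times7$ traces $z_1=\operatorname{tr}XX^*$, $z_2=\operatorname{tr}([X,X^*]^2)$ and $z_3=\operatorname{tr}X^2X^{*2}$,*
$$2(s_1^2+s_2^2)=z_1+2\sqrt{z_3},\qquad 4s_1^2s_2^2=z_1^2-z_2-2z_3 .$$

Section 6 converts (1) into the radical expressions printed in [V].

### Previous work

Kronheimer [Kr] constructed an invariant hyperkähler metric on every nilpotent orbit, and Swann [Sw] showed that it has a hyperkähler potential. For uniqueness of that potential see [Br, KS4]. Kobak and Swann found all admissible functions in cohomogeneities one and two [KS2, KS3], and computed $\rho_0$ for many classical orbits [KS4]. Biquard and Gauduchon [BG] and Mykytyuk [My] described the invariant hyperkähler structures on cotangent bundles of Hermitian symmetric spaces and on domains in them. This accounts for some of the cases of Theorem 1.

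The only proof of the whole theorem that I know is in [V]. It has three main parts.

1. It lists candidate orbits using the closure order and [DS], and computes their cohomogeneities one at a time.
2. It expands $\omega_I$ and $J$ in three invariants, with brackets of up to six elements, and imposes $J^2=-1$ on each type of submodule of $\mathfrak g$.
3. For $\mathfrak{so}(7)$ it computes the 144 entries of $J^2+1$ with Mathematica and integrates the resulting nonlinear system.

### What is new

The metrics are known. The contribution here is the proof, which replaces each of these three parts.

1. One slice representation identifies the orbits (Section 3).
2. The moment map gives uniqueness and existence without computing $J$ or any second derivative of $\rho$ (Sections 2 and 4). This works for all nonzero orbits with $(\operatorname{ad}X)^3=0$, in any cohomogeneity. It includes smoothness and positivity on the whole orbit.
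3. For $\mathfrak{so}(7)$, we prove $SO(8)$-invariance first and then apply the same argument (Section 5). In [V] this invariance is observed only after the computation.

Several ideas are borrowed. The quadratic moment map is the twistor moment map of [HKLR]. The use of its spectrum on adjoint orbits is familiar from work of Hitchin, Santa-Cruz [SC] and Bielawski [Bi]. The link with Hermitian symmetric spaces is used in [V]. Lemma 4 adapts an argument of [Br, KS4]. The bordered matrix of Section 5 comes, for nilpotent elements, from [KS1, KS4].

We use no result of those papers. We rely on textbook Lie theory [CM, He], the slice theorem, the classical facts (H1)–(H3) stated below, and Hitchin's lemma [Hi]: an almost hyper-Hermitian structure whose three 2-forms are closed is hyperkähler.

## 2. The moment map

In Sections 2–4, $\mathcal O$ is a nonzero nilpotent orbit of complex dimension $n$, and $(\cdot,\cdot)$ may be any positive multiple of the Killing form. Ranks and kernels of 2-forms refer to $T_X\mathcal O\otimes_{\mathbb R}\mathbb C$, which has dimension $2n$.

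Let $\rho$ be any smooth invariant real function. Put $\vartheta=-\frac12d\rho\circ I$ and $\omega=d\vartheta=i\partial\bar\partial\rho$. Define an equivariant map $M:\mathcal O\to i\mathfrak u$ by
$$(M,b)=d\rho(\xi_b)\qquad(b\in i\mathfrak u).$$
For $\zeta\in\mathbb C$ set
$$\Omega_\zeta=\Sigma-2i\zeta\omega+\zeta^2\bar\Sigma,\qquad A_\zeta=X+\zeta M-\zeta^2X^* .$$
For $a\in\mathfrak u$ we have $\iota_{\xi_a}\Sigma=d(X,a)$, and Cartan's formula gives $\iota_{\xi_a}\omega=-d(\vartheta(\xi_a))=\frac i2d(M,a)$. Hence
$$\iota_{\xi_a}\Omega_\zeta=d(A_\zeta,a),\qquad \Omega_\zeta(\xi_a,\xi_b)=(A_\zeta,[a,b])\qquad(a,b\in\mathfrak u).\tag{2}$$
Since $[\mathfrak u,\mathfrak u]=\mathfrak u$, the form $\omega$ determines $M$. It therefore determines $\rho$ up to a constant.

If $\rho$ is admissible, the quaternion relations give
$$\Omega_\zeta=g(Q_\zeta\cdot,\cdot),\qquad Q_\zeta=(J+iK)-2i\zeta I+\zeta^2(J-iK),\qquad Q_\zeta^2=0.\tag{3}$$
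In particular, $\Omega_\zeta$ has rank at most $n$.

**Lemma 2.** *Let $\rho$ be admissible. For each $X$, the adjoint orbit of $A_\zeta(X)$ has dimension $n$ for all but finitely many $\zeta$. For each $\zeta$, the characteristic polynomial of $\operatorname{ad}A_\zeta(X)$ is independent of $X$.*

*Proof.* Fix $X$, and let $U$ be the complexified tangent space to its $G$-orbit. By (2), the rank of $\Omega_\zeta|_U$ equals that of $\operatorname{ad}A_\zeta$. This rank is at most $n$, and it equals $n$ at $\zeta=0$. So it equals $n$ for all but finitely many $\zeta$.

For these $\zeta$, the form $\Omega_\zeta$ attains its full rank on $U$, so $U+\ker\Omega_\zeta$ is the whole complexified tangent space. Let $p$ be an invariant polynomial on $\mathfrak g$. Then $d(p\circ A_\zeta)$ vanishes on $U$ by invariance, and on $\ker\Omega_\zeta$ by (2). Thus it vanishes at $X$ for these $\zeta$, and by continuity for all $\zeta$. As $\mathcal O$ is connected, $p\circ A_\zeta$ is constant. ∎

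**Lemma 3.** *Suppose that $\Omega_1$ has rank at most $n$ everywhere. Then $g=\omega(\cdot,I\cdot)$ is nondegenerate. If it is positive definite, then $\rho$ is admissible.*

*Proof.* Write $\Sigma=\omega_J+i\omega_K$, and define a real endomorphism $K$ by $\omega=\omega_J(K\cdot,\cdot)$. Then $\Omega_1=2\omega_J((1-iK)\cdot,\cdot)$. So the $(-i)$-eigenspace of $K$ has dimension at least $n$, as does its conjugate. Hence $K^2=-1$, and $\omega$ is nondegenerate.

Since $\omega$ has type $(1,1)$ and $\Sigma$ has type $(2,0)$, we have $IK=-KI$. With $J=KI$ we get $g(J\cdot,\cdot)=\omega_J$ and $g(K\cdot,\cdot)=\omega_K$. Now apply Hitchin's lemma. ∎

Let $E$ be the Euler field, which generates $X\mapsto e^tX$. It satisfies $\mathcal L_E\Sigma=\Sigma$.

**Lemma 4.** *Let $\rho$ be admissible and invariant under $X\mapsto e^{it}X$. Then $\rho$ is a hyperkähler potential if and only if $E\rho-\rho$ is constant.*

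*Proof.* Put $V=\frac12\operatorname{grad}\rho$. Then $\iota_V\omega_J=-\frac12d\rho\circ J$, and likewise for $I$ and $K$. So $\rho$ is a hyperkähler potential exactly when $\mathcal L_V\Sigma=\Sigma$, that is, when the invariant $(1,0)$-form $\iota_{V-E}\Sigma$ is closed.

A closed invariant 1-form annihilates $\xi_a$ for all $a\in[\mathfrak u,\mathfrak u]=\mathfrak u$. If it has type $(1,0)$, it is therefore zero. So the condition is $V=E$, or equivalently $\iota_E\omega=\vartheta$. Circle invariance gives $\vartheta(E)=0$, whence
$$\iota_E\omega-\vartheta=\mathcal L_E\vartheta-\vartheta=-\tfrac12d(E\rho-\rho)\circ I.\qquad∎$$

## 3. The orbits

Choose an $\mathfrak{sl}_2$-triple $(e,h,e^*)$ with $e\in\mathcal O$. Let $\mathfrak g_k$ be the $k$-eigenspace of $\operatorname{ad}h$. The *degree* of a root $\alpha$ is $\alpha(h)$. The *height* of $\mathcal O$ is the largest $k$ with $\mathfrak g_k\neq0$; this is the usage of [Pa], not that of [V].

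By $\mathfrak{sl}_2$-theory, the centraliser of $e$ is a graded subspace of $\mathfrak g_{\ge0}$, we have $[e,\mathfrak g_k]=\mathfrak g_{k+2}$ for $k\ge0$, and
$$n=\dim\mathfrak g-\dim\mathfrak g_0-\dim\mathfrak g_1.\tag{4}$$
Let $L\subset G$ be the centraliser of $h$, with Lie algebra $\mathfrak l$, and fix a maximal torus of $L$.

If the height is at most three, then $(\mathfrak u\cap(\mathfrak g_{-2}+\mathfrak g_0+\mathfrak g_2),\mathfrak l)$ is a Hermitian symmetric pair. Let $r$ be its rank. We use the following classical facts of Cartan, Harish-Chandra and Moore (see [He, Chs. V, VIII, X] and [Mo]).

* **(H1)** The rank $r$ is the cohomogeneity of $L$ on $\mathfrak g_2$. It is also the largest size of a set of strongly orthogonal roots of degree two. Choose such roots $\beta_1,\dots,\beta_r$, and root vectors $e_j$ for which $h_j=[e_j,e_j^*]$ is the coroot. Then every element of $\mathfrak g_2$ is $L$-conjugate to some $\sum s_je_j$ with $s_j\ge0$.
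* **(H2)** If $\mathfrak g_2$ is an irreducible $\mathfrak g_0$-module, then the $\beta_j$ have the same length as its highest weight, and $L$ induces all permutations of the $e_j$.
* **(H3)** The spaces $G/L$ arising from orbits of height two with $\mathfrak g_1=0$ are the compact irreducible Hermitian symmetric spaces of tube type. Those of rank three have $\mathfrak u=\mathfrak{sp}(3),\mathfrak{su}(6),\mathfrak{so}(12),\mathfrak e_7$.

The triples $(e_j,h_j,e_j^*)$ span commuting copies $\mathfrak s_j$ of $\mathfrak{sl}_2$. After conjugating by $L$ we have $e=\sum s_je_j$, and so $h=\sum s_j^2h_j$. As $\beta_j(h)=2$, this forces
$$e=\sum e_j,\qquad h=\sum h_j .$$
In height two, any $\mathfrak g_0$-highest vector in $\mathfrak g_2$ is $\mathfrak g$-highest. So (H2) applies, and the $\beta_j$ are long.

**Proposition 5.** *Let $\mathcal O$ have cohomogeneity three. If $\mathfrak u=\mathfrak{so}(7)$, then $\mathcal O$ has Jordan type $(3,2,2)$. Otherwise $\mathcal O$ has height two and $r=3$, and $\mathfrak g_1=0$ exactly when $\mathfrak u$ is $\mathfrak{sp}(3)$, $\mathfrak{su}(6)$, $\mathfrak{so}(12)$ or $\mathfrak e_7$.*

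*Proof.* The centraliser of $e$ splits along $\mathfrak g=\mathfrak u\oplus i\mathfrak l\oplus\mathfrak g_{>0}$, because its degree-zero part centralises the triple and so is $*$-stable. Hence the normal space in $\mathcal O$ to $G\cdot e$ at $e$ is
$$N=\bigoplus_{k\ge2}N_k,\qquad N_2=[i\mathfrak l,e]\ni e,\qquad N_k=\mathfrak g_k\quad(k\ge3).$$
By the slice theorem, the stabiliser $C\subset L$ of $e$ has cohomogeneity three on $N$.

*Height at least four.* Since $N_k$ spans $\mathfrak g_k$ over $\mathbb C$, there are $k\in\{2,3\}$ and $x\in N_k$ with $[e,x]\ne0$. Consider the four $C$-invariant polynomials in $y=\sum y_l\in N$ given by
$$\operatorname{Re}\langle y_2,e\rangle,\qquad|[e,y_k]|^2,\qquad\operatorname{Re}\langle y_{k+2},[e,y_k]\rangle,\qquad\operatorname{Im}\langle y_{k+2},[e,y_k]\rangle .$$
They are functionally independent on the subspace $y=te+ax+z[e,x]$, where $t,a\in\mathbb R$ and $z\in\mathbb C$. So this case cannot occur.

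Now (H1) applies. The slice theorem for $L$ on $\mathfrak g_2$ shows that $C$ has cohomogeneity $r$ on $N_2$. Thus $r=3$ in height two. In height three there is a further invariant $|y_3|^2$, so $r\le2$.

*Height three.* The highest root $\theta$ satisfies $\sum_j\theta(h_j)=3$ and $\theta\ne\pm\beta_j$.

In type $G_2$, the copies of $\mathfrak{sl}_2$ belonging to orthogonal short and long roots act on their complement as $S^3\mathbb C^2\otimes\mathbb C^2$. Height three therefore forces $r=1$ with $\beta_1$ short. Then $N=\mathbb Re\oplus\mathbb C^2$ and $C\supset SU(2)$, so the cohomogeneity is two. This excludes $G_2$.

In all other types, $\theta(h_j)\in\{0,\pm1\}$ for long $\beta_j$, and $\theta(h_j)\in\{0,\pm2\}$ for short $\beta_j$. So $r=2$, with $\beta_1$ short, $\beta_2$ long and $\theta(h_2)=1$. This excludes type $C$, where non-proportional long roots are orthogonal. There remain $B_m$ with $m\ge3$, and $F_4$.

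Up to the Weyl group, $\beta_1=\epsilon_1$ and $\beta_2=\epsilon_2+\epsilon_3$, so $h=(2,1,1,0,\dots)$. If $\mathfrak g$ had rank at least four, then $\epsilon_1\pm\epsilon_4$ and $\epsilon_2+\epsilon_3$ would be three strongly orthogonal roots of degree two, contradicting $r=2$. So the type is $B_3$ and $h=(2,1,1)$, which gives Jordan type $(3,2,2)$.

*Height two.* Here $\mathfrak u\ne\mathfrak{so}(7)$, since $B_3$ has no three orthogonal long roots. If $\mathfrak g_1=0$, then (H3) gives the stated list. It remains to show that $\mathfrak g_1=0$ for the algebras in that list.

In $C_3$, $A_5$ and $D_6$, if the $\beta_j$ involve disjoint sets of coordinates, then $h=(\pm1,\dots,\pm1)$ and every root has even degree. Up to signed permutations, the only other possibility is $\epsilon_1\pm\epsilon_2,\ \epsilon_3+\epsilon_4$ in $D_6$. It is excluded because $\epsilon_1+\epsilon_3$ would have degree three.

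In $E_7$, the roots orthogonal to one root form $D_6$, and those orthogonal to two orthogonal roots form $A_1+D_4$. So there are at most two Weyl classes of orthogonal triples. One comes from (H3) and has $\mathfrak g_1=0$. The other consists of the end nodes of a $D_4$ subdiagram, and is excluded because the central node would have degree $-3$. ∎

## 4. Orbits of height two

Let $\mathcal O$ have height two, with $r$ arbitrary. Put $\nu=|e_j|^2=\frac12|h_j|^2$, which is independent of $j$ by (H2). Let
$$S=\Big\{\sum s_je_j: s_j>0\Big\}.$$
This is the orbit of $e$ under $\exp\sum\mathbb Rh_j$, so $S\subset\mathcal O$.

In fact $\mathcal O=G\cdot S$. We have $G^{\mathbb C}=G\,L^{\mathbb C}\exp\mathfrak g_{>0}$, and $\mathfrak g_{>0}$ centralises $e$. So by (H1), each point of $\mathcal O$ is $G$-conjugate to some $x=\sum s_je_j\in L^{\mathbb C}\cdot e$ with $s_j\ge0$. Like $\operatorname{ad}e$, the map $\operatorname{ad}x$ is injective on $\mathfrak g_{-2}$, so no $s_j$ is zero.

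On $S$ we have $[X,X^*]=\sum s_j^2h_j$. This gives the identities in Theorem 1(a), and more generally
$$\nu\sum s_j^{2k}=\big\langle(\tfrac12\operatorname{ad}[X,X^*])^{k-1}X,X\big\rangle .$$
So the coefficients of $P_X(z)=\prod(z-s_j^2)$ are smooth invariant functions on $\mathcal O$. The function (1) can be written as
$$\rho_c(X)=\frac{\nu}{2\pi i}\oint F_c(\sqrt z)\,\frac{P_X'(z)}{P_X(z)}\,dz,$$
with a contour in $\operatorname{Re}z>0$ surrounding the roots. Hence $\rho_c$ is smooth, and its derivatives on $\mathcal O$ depend continuously on $c\ge0$.

**Theorem 6.** *On an orbit of height two, the admissible functions are, up to constants, the $\rho_c$, where $c\in[0,\infty)$ if $\mathfrak g_1=0$, and $c=0$ otherwise. Among them, exactly $\rho_0$ is a hyperkähler potential.*

*Proof.* **Step 1: the moment map on $S$.** The map $G\times S\to\mathcal O$ is onto. By Sard's theorem,
$$T_X\mathcal O=[\mathfrak u,X]+T_XS\tag{5}$$
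at some $X\in S$. Failure of (5) is a polynomial condition on the $s_j$, so (5) holds on a dense subset of $S$.

For $X\in S$ and $b\in\mathfrak g$ we have $\langle[b,X],e_j\rangle=s_j(b,h_j)$, which is imaginary for $b\in\mathfrak u$. So (5) is an orthogonal sum for $\operatorname{Re}\langle\cdot,\cdot\rangle$. Where it holds, the same identity shows that $[b,X]\in[\mathfrak u,X]$ for every $b\in i\mathfrak u$ orthogonal to all the $h_j$.

For any invariant $\rho$ it follows that $(M,b)=0$ for these $b$. Also $(M,h_j)=2s_j\,\partial\rho/\partial s_j$. By continuity, on all of $S$,
$$M=\sum m_jh_j,\qquad m_j=\frac{s_j}{\nu}\frac{\partial\rho}{\partial s_j}.$$
Thus $A_\zeta\in\bigoplus\mathfrak s_j$, and its $j$th component is the nonzero matrix
$$\begin{pmatrix}\zeta m_j&s_j\\-\zeta^2s_j&-\zeta m_j\end{pmatrix},\qquad\text{with eigenvalues }\pm\zeta\sqrt{c_j},\quad c_j=m_j^2-s_j^2 .$$
If all the $c_j$ equal $c$ and $\zeta\neq0$, then $A_\zeta$ is conjugate to $e$ when $c=0$, and to $\zeta\sqrt c\,h$ when $c\ne0$. By (4),
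$$\dim(G^{\mathbb C}\cdot A_\zeta)=\begin{cases}n&\text{if }c=0,\\ n+\dim\mathfrak g_1&\text{if }c\neq0.\end{cases}\tag{6}$$

**Step 2: uniqueness.** Let $\rho$ be admissible. The numbers $\pm2\sqrt{c_j}$ are eigenvalues of $\operatorname{ad}A_1$. By Lemma 2, each continuous function $c_j$ takes finitely many values, so it is constant. By (H2), $\rho$ is symmetric in the $s_j$, so these constants have a common value $c$. Letting $s_j\to0$ shows that $c\ge0$.

Allowing $s_j$ to be complex gives a holomorphic curve in $\mathcal O$, on which $\rho$ is rotation-invariant and strictly subharmonic. So $m_j$ increases with $s_j$, which selects the positive root $m_j=\sqrt{s_j^2+c}$. Therefore $\rho=\rho_c$ up to a constant. If $c\ne0$, then Lemma 2 and (6) give $\mathfrak g_1=0$.

**Step 3: existence.** Take $\rho=\rho_c$, where $c=0$ or $\mathfrak g_1=0$. By Step 1, $A_1$ maps $\mathcal O$ into a single adjoint orbit of dimension $n$. Let $\Sigma'$ be the Kirillov–Kostant–Souriau form of that orbit. We claim that
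$$\Omega_1=A_1^*\Sigma',$$
where the star denotes pullback.

Both sides are invariant, and both have contraction $d(A_1,a)$ with $\xi_a$ for $a\in\mathfrak u$. By (5) and continuity, it suffices to show that both restrict to zero on $S$. The fields $\xi_{h_j}$ span $TS$. We have $\Sigma(\xi_{h_j},\xi_{h_k})=0$, and (2) gives $\omega(\xi_{h_j},\xi_{h_k})=\omega(\xi_{ih_j},\xi_{ih_k})=0$. On the other side, varying $s_j$ moves $A_1$ within an orbit of the group generated by $\mathfrak s_j$. The $\mathfrak s_j$ commute, so the pullback of $\Sigma'$ also vanishes on $S$. This proves the claim.

Hence $\Omega_1$ has rank at most $n$. By Lemma 3, $g$ is nondegenerate everywhere, for every allowed $c$. By connectedness in $X$ and in $c$, it is then enough to show that $g\ge0$ at $X=e$ when $c=0$.

Let $y$ be a $G$-conjugate of some $e_j$, and put $h_y=[y,y^*]$. In height two, $\operatorname{ad}e^*$ has operator norm $\sqrt2$, since only $\mathfrak{sl}_2$-modules of dimension at most three occur. So
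$$2|\langle y,e\rangle|=|([h_y,y],e^*)|=|(h_y,[y,e^*])|\le\sqrt{2\nu}\cdot\sqrt2\sqrt\nu=2\nu .$$
It follows that $\rho_0(X)=\nu\sum s_j\ge\operatorname{Re}\langle X,e\rangle$ on $\mathcal O$, with equality at $e$. The right side is pluriharmonic, so $i\partial\bar\partial\rho_0\ge0$ at $e$, as required.

**Step 4: the hyperkähler potential.** Each $\rho_c$ is invariant under $X\mapsto e^{it}X$, and
$$E\rho_c-\rho_c=\nu\sqrt c\,\sum_j\log\frac{\sqrt c+\sqrt{s_j^2+c}}{s_j}.$$
This is constant exactly when $c=0$. Apply Lemma 4. ∎

Proposition 5 and Theorem 6 prove Theorem 1 for $\mathfrak u\ne\mathfrak{so}(7)$. Different values of $c$ give different metrics because $\omega$ determines $M$.

## 5. The orbit in $\mathfrak{so}(7)$

Let $\mathcal O$ have Jordan type $(3,2,2)$, so that $n=12$. We use skew-symmetric matrices, so $X^*=-\bar X$. The Killing form of $\mathfrak{so}(7,\mathbb C)$ is $5\operatorname{tr}XY$, and we use the same formula on $\mathfrak{so}(8,\mathbb C)$.

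Recall that the null 4-planes in $\mathbb C^8$ form two compact $SO(8)$-orbits, which are exchanged by a reflection. Complementary null 4-planes lie in the same orbit. Fix one of the two orbits and call it $\mathcal F$.

### Bordering a matrix

Let $\mathcal Z$ be the set of $A\in\mathfrak{so}(7,\mathbb C)$ whose adjoint orbit has dimension 12. The centraliser of the semisimple part of such an $A$ has dimension at least 9, so it is $\mathfrak{so}_7$, $\mathfrak{so}_5\oplus\mathbb C$ or $\mathfrak{gl}_3$. The nilpotent part then has an orbit of dimension 12, 2 or 0 in this centraliser, respectively.

Now $\mathcal O$ is the only nilpotent orbit of dimension 12 in $\mathfrak{so}_7$, and $\mathfrak{so}_5$ has none of dimension 2. So either $A\in\mathcal O$, and we put $\lambda=0$, or $A$ is semisimple with eigenvalues $0,\pm\lambda,\pm\lambda,\pm\lambda$, where $\lambda\ne0$.

In both cases $A^2-\lambda^2$ is symmetric of rank one and is annihilated by $A$. Thus there is a vector $v\ne0$, unique up to sign, with
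$$vv^t=A^2-\tfrac16\operatorname{tr}(A^2).\tag{7}$$
It satisfies $Av=0$ and, by taking traces, $v^tv=-\lambda^2$. Therefore
$$\hat A=\begin{pmatrix}A&v\\-v^t&0\end{pmatrix}\qquad\text{satisfies}\qquad\hat A^2=\lambda^2 .$$
Since $\hat A$ is skew and has rank at least 4, $\ker(\hat A-\lambda)$ is a null 4-plane. If $\lambda\neq0$, replacing $\lambda$ by $-\lambda$ gives a complementary plane. Replacing $v$ by $-v$ conjugates $\hat A$ by a reflection. So exactly one choice $v=v(A)$ puts this plane in $\mathcal F$.

The function $v:\mathcal Z\to\mathbb C^7$ is continuous, because compactness of $\mathcal F$ makes the choice of sign pass to limits. It also satisfies
$$v(tA)=t\,v(A)\quad(t\in\mathbb C^*),\qquad v(\bar A)=\overline{v(A)}.\tag{8}$$
The second identity holds because a null 4-plane is complementary to its conjugate.

Let $\hat{\mathcal O}$ be the set of elements of $\mathfrak{so}(8,\mathbb C)$ whose kernel lies in $\mathcal F$. This is one of the two orbits of Jordan type $(2,2,2,2)$. It has height two, no degree-one part, $r=2$ and $\nu=10$. The nonzero singular values of an element are $s_1,s_1,s_2,s_2$.

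Take an element of $\hat{\mathcal O}$, with blocks $X$ and $v$ as above. Then $X^2=vv^t$ and $Xv=0$. Also $v\ne0$, since the last basis vector is not null. The rank of $X$ is even and at most 4. It is not 2, since $v\in\operatorname{im}X$ would then make the rank of the bordered matrix at most 3. So $X\in\mathcal O$.

Thus projection onto the upper left block is a holomorphic bijection $\hat{\mathcal O}\to\mathcal O$, with inverse $X\mapsto\hat X$. It is $SO(7,\mathbb C)$-equivariant. It preserves $\Sigma$, since $(\hat X,[a,b])=(X,[a,b])$ for $a,b\in\mathfrak{so}(7,\mathbb C)$. We use it to identify the two orbits.

### The extra symmetry

**Proposition 7.** *Every admissible function on $\mathcal O$ is $SO(8)$-invariant.*

*Proof.* Fix $X$. By Lemma 2, $A_\zeta=X+\zeta M+\zeta^2\bar X$ lies in $\mathcal Z$ for $\zeta$ outside a finite set. For these $\zeta$, put $v_\zeta=v(A_\zeta)$.

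By (7), each entry of $v_\zeta$ is a continuous square root of a polynomial in $\zeta$ of degree at most four. It is therefore holomorphic, has removable singularities, and is a polynomial of degree at most two. By (8), $\zeta^{-2}v_\zeta\to\overline{v(X)}$ as $\zeta\to\infty$. So
$$v_\zeta=v(X)+\zeta w(X)+\zeta^2\,\overline{v(X)}.$$

For $v\ne0$, the linear map $w\mapsto vw^t+wv^t$ is injective. So the coefficient of $\zeta$ in (7) shows that $w$ depends smoothly on $X$. We obtain a smooth map $M':\mathcal O\to\mathfrak{so}(8,\mathbb C)$ with
$$\hat A_\zeta=\hat X+\zeta M'+\zeta^2\,\overline{\hat X}.$$
By (2), $dA_\zeta$ vanishes on $\ker\Omega_\zeta$. Differentiating (7) and using the same injectivity, we see that $d\hat A_\zeta$ also vanishes on $\ker\Omega_\zeta$, wherever $v_\zeta\ne0$.

Now let $a\in\mathfrak{so}(8)$. Since $\iota_{\xi_a}\Sigma=d(\hat X,a)$, we have
$$\iota_{\xi_a}\Omega_\zeta-d(\hat A_\zeta,a)=\zeta\gamma,\qquad\text{where }\gamma=-2i\,\iota_{\xi_a}\omega-d(M',a).$$
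At each point, $\gamma$ therefore vanishes on $\ker\Omega_\zeta$ for all but finitely many $\zeta$. By (3), this kernel contains the image of $Q_\zeta$. Hence $\gamma\circ Q_\zeta=0$ identically in $\zeta$, and the coefficient of $\zeta$ gives $\gamma=0$.

So $\iota_{\xi_a}\omega$ is exact, and $\omega$ is $SO(8)$-invariant. The $SO(8)$-average of $\rho$ then defines the same $\omega$. By Section 2, it differs from $\rho$ by a constant. ∎

The admissible functions on $\mathcal O$ are therefore exactly those on $\hat{\mathcal O}$. By Theorem 6 they are the $\rho_c$ with $c\geq0$, and exactly $\rho_0$ is a hyperkähler potential.

It remains to express $s_1,s_2$ in terms of $X$. From $X^2=vv^t$ we get $z_3=|v|^4$, so
$$2(s_1^2+s_2^2)=\operatorname{tr}\hat X\hat X^*=z_1+2\sqrt{z_3}.$$
Next, $X=\Pi\hat X\Pi^t$, where $\Pi:\mathbb C^8\to\mathbb C^7$ is the projection. Let $W=\operatorname{im}\hat X$. The last basis vector is real, so its components in the orthogonal sum $W\oplus\bar W$ have equal length. Hence $\Pi|_W$ has singular values $1,1,1,1/\sqrt2$.

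If $a,a,b,b$ are the nonzero singular values of $X$, taking determinants gives $a^2b^2=\frac12s_1^2s_2^2$. Finally,
$$z_1^2-z_2-2z_3=z_1^2-2\operatorname{tr}\big((XX^*)^2\big)=8a^2b^2=4s_1^2s_2^2 .$$
This proves (b) and completes the proof of Theorem 1. ∎

## 6. The potentials in radicals

**Case (a).** The power sums $p_k=\sum s_j^{2k}$ for $k\le3$ are given in Theorem 1. Put
$$\alpha=\sqrt{p_1^3-3p_1p_2+2p_3}=\sqrt6\,s_1s_2s_3,\qquad\beta=9\alpha^2-5p_1^3+9p_1p_2,\qquad D=p_1^2-3p_2 .$$
By Newton's identities, the numbers $6s_j^2-2p_1$ are the roots of $y^3+6Dy-4\beta$. By Cardano's formula, one of the numbers $6s_j^2$, say $6s_1^2$, equals
$$\kappa=2p_1+u-\frac{2D}{u},\qquad u^3=2\big(\beta+\sqrt{\beta^2+2D^3}\big).$$
If $u=0$, all the $s_j$ are equal and we take $\kappa=2p_1$. Since $12\alpha/\sqrt\kappa+6p_1-\kappa=6(s_2+s_3)^2$,
$$\rho_0=\frac{\nu}{\sqrt6}\left(\sqrt\kappa+\sqrt{\frac{12\alpha}{\sqrt\kappa}+6p_1-\kappa}\right).$$
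This is the formula of [V], where $\nu$ is written $4k^2$.

**Case (b).** Put $H=c+\sqrt{(s_1^2+c)(s_2^2+c)}$ and $R=\sqrt{s_1^2+s_2^2+2H}$. Adding the two terms of (1) gives
$$\rho_c=10\left(R-\sqrt c\,\log\frac{H+\sqrt c\,R}{s_1s_2}\right),\qquad \rho_0=5\sqrt2\,\sqrt{z_1+2\sqrt{z_3}+2\sqrt{z_1^2-z_2-2z_3}} .$$
These are the formulas of [V], up to an additive constant. In the version of $\rho_c$ printed there in terms of traces, the factor $c/\sqrt2$ inside the logarithm should read $\sqrt{c/2}$, in agreement with the coordinate formula in the same paper.
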